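\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Free energy of lemniscate ensembles]{An elementary proof of the anomalous free energy expansions of lemniscate ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the partition function
$$
Z_n=\int_{\C^n}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^n|z_j|^{2c}e^{-nV(z_j)}\frac{d^2z_j}{\pi},
\qquad V(z)=|z|^{2d}-t(z^d+\bar z^d),
$$
with $c>-1$, $d\in\mathbb N$ and $0\le t\ne1/\sqrt d$. Byun expanded $\log Z_n$ up to an error $O(1/n)$, using Riemann--Hilbert asymptotics of planar orthogonal polynomials. We give a short, self-contained proof of the whole theorem. Integration by parts leads to two first order differential equations, and elementary inequalities determine the behaviour of their solution on both sides of the transition. The only asymptotic results quoted are the classical expansions of the gamma and Barnes functions. For $t<1/\sqrt d$, the argument determines $Z_n$ up to an exponentially small relative error.
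\end{abstract}

\maketitle

\section{Introduction and results}

The determinantal Coulomb gas with potential $V:\C\to\mathbb R$ and a point charge $c>-1$ at the origin has the partition function
\begin{equation}\label{Zn}
Z_n=\int_{\C^n}\prod_{1\le j<k\le n}|z_j-z_k|^2\prod_{j=1}^n|z_j|^{2c}e^{-nV(z_j)}\frac{d^2z_j}{\pi}.
\end{equation}
For large $n$ the particles fill a compact set, the droplet, and one looks for an expansion
\begin{equation}\label{expansion}
\log Z_n=C_1n^2+C_2\,n\log n+C_3\,n+C_4\log n+C_5+O(n^{-1}).
\end{equation}
For $c=0$, the first three terms were found in great generality by Lebl\'e and Serfaty \cite{LS17}. The last two were predicted in \cite{JMP94,ZW06}. These predictions have recently been proved by Byun, Hedenmalm, Wennman and Yoo \cite{BHWY26} for regular potentials whose droplet is connected and carries a strictly positive density.

This note concerns the \emph{lemniscate ensemble}, given by
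\begin{equation}\label{V}
V(z)=|z|^{2d}-t(z^d+\bar z^d),\qquad d\in\mathbb N,\quad t\ge0 .
\end{equation}
Its droplet is $\{|z^d-t|\le1/\sqrt d\}$, with density proportional to $|z|^{2d-2}$, see \cite{BM15}. For $d\ge2$ it therefore falls outside the regular theory. The droplet has $d$ components if $t>1/\sqrt d$, and the density vanishes at an interior point if $t<1/\sqrt d$. Byun \cite[Theorem 1.1]{By25} showed that $C_5$ oscillates with $n$ in the first case, and that $C_4$ acquires an extra term in the second. His theorem, which also settles a conjecture of Dea\~no and Simm \cite{DS22}, reads as follows. Here $G$ is the Barnes function, $\zeta$ is the Riemann zeta function and $\{\cdot\}$ denotes the fractional part.

\begin{thm}[\textbf{Free energy of the lemniscate ensemble} \cite{By25}]\label{Thm_main}
Let $V$ be given by \eqref{V}, and fix $d\in\mathbb N$, $c>-1$ and $t\ge0$ with $t\ne1/\sqrt d$. Then \eqref{expansion} holds as $n\to\infty$, with
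$$
C_1=t^2-\frac3{4d}-\frac{\log d}{2d},\qquad C_2=\frac12,
$$
and with the following values of the other coefficients.
\begin{itemize}
\item \textup{\textbf{(Multi-component regime)}} If $t>1/\sqrt d$, then
\begin{align*}
C_3&=\frac{\log(2\pi)}2-1+\frac{1+2c-d}{d}\log t-\log d,\qquad C_4=\frac{6-d}{12},\\
C_5&=d\,\zeta'(-1)+\frac{\log(2\pi)}2+\frac1d\Big(c(d-c-1)-\frac{(d-1)(2d-1)}6\Big)\log\Big(\frac{dt^2-1}{dt^2}\Big)\\
&\quad+\frac d{12}\log d+d\Big\{\frac nd\Big\}\Big(\Big\{\frac nd\Big\}-1\Big)\log(\sqrt d\,t).
\end{align*}
\item \textup{\textbf{(Conformal singularity regime)}} If $t<1/\sqrt d$, then
\begin{align*}
C_3&=\frac{\log(2\pi)}2-1+\frac{1+2c-d}{2d}(dt^2-1)-\frac{1+2c+d}{2d}\log d,\\
C_4&=\frac5{12}+\frac{(d-1)^2}{12d}-\frac{c(d-c-1)}{2d},\\
C_5&=d\,\zeta'(-1)+\frac{3+2c-d}4\log(2\pi)-\sum_{\ell=0}^{d-1}\log G\Big(\frac{\ell+1+c}d\Big)\\
&\quad+\Big(\frac d{12}-\frac{(d-1)(2d-1)}{12d}+\frac{c(d-c-1)}{2d}\Big)\log d .
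\end{align*}
\end{itemize}
\end{thm}

Our purpose is to prove this theorem using only linear algebra and calculus. As in \cite{By25}, the essential case is $d=1$. For $x\ge0$ and $c>-1$, put $a=\sqrt x$ and
\begin{equation}\label{ip}
\ip fg=\int_\C f(z)\overline{g(z)}\,|z|^{2c}e^{-|z+a|^2}\frac{d^2z}\pi,
\qquad
D_N^{(c)}(x)=\det\big(\ip{z^i}{z^j}\big)_{i,j=0}^{N-1},
\end{equation}
with $D_0^{(c)}=1$. If $\mathbf G_N$ is an $N\times N$ complex Ginibre matrix with entries of variance $1/N$, then
$$
\mathbb E\,|\det(\mathbf G_N-w)|^{2c}=\frac{D_N^{(c)}(N|w|^2)}{N^{cN}\,G(N+1)} .
$$
Thus $x>N$ and $x<N$ correspond to a point $w$ outside and inside the unit disc.

\begin{thm}[\textbf{Ginibre ensemble with a point charge}]\label{Thm_Gin}
Fix $c>-1$ and $\theta\in(0,1)$, and let $N\to\infty$.
\begin{itemize}
\item[\textup{(i)}] Uniformly for $x\ge N/\theta$,
\begin{equation}\label{outside}
\log D_N^{(c)}(x)=\log G(N+1)+cN\log x-c^2\log\Big(1-\frac Nx\Big)+O\Big(\frac1x\Big).
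\end{equation}
\item[\textup{(ii)}] There is $\delta>0$ such that, uniformly for $0\le x\le\theta N$,
\begin{equation}\label{inside}
\log D_N^{(c)}(x)=\log\frac{G(N+c+1)}{G(c+1)}+cx+O(e^{-\delta N}).
\end{equation}
\end{itemize}
\end{thm}

For fixed $x/N$ this is \cite[Theorem 1.3 and Remark 8]{By25}, where the error in (ii) is $O(N^{-L})$ for every $L$. With an error $o(1)$, part (ii) is due to Webb and Wong \cite{WW19}. For several charges inside the disc, Bourgade, Dubach, Hartung and Keles \cite{BDHK25} treat nonnegative real exponents, and Lahiry and Wolfs \cite{LW26} obtain an exponentially small error for nonnegative integer exponents. Theorem~\ref{Thm_main} requires negative fractional exponents already when $c=0$ and $d\ge2$.

\begin{rem}[Comparison with the original proof]
The proof in \cite{By25} uses a differential identity from the theory of $\tau$-functions \cite{BSY25}, the strong asymptotics of the planar orthogonal polynomials \cite{LY17}, their $1/N$ correction \cite{BY23}, and separate asymptotics of their norms. These rest on the Riemann--Hilbert problem of \cite{BBLM15} and its nonlinear steepest descent analysis. None of these inputs is needed below. We do keep the reduction to $d=1$, which comes from \cite{BGM17,BEG18,DS22,By25}. By allowing its $d$ blocks to have different sizes, we avoid the extra norms that appear in \cite{By25} when $d\nmid n$.
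\end{rem}

\begin{rem}[Origin of the method]
Dea\~no and Simm \cite{DS22} expressed $D_N^{(c)}$ at finite $N$ through a Painlev\'e V transcendent. Closely related Toda and Painlev\'e equations are known for the generalised Meixner polynomials \cite{SV12,Cl13}. The identities in Lemmas~\ref{Lem_system} and~\ref{Lem_charge} should be seen as a form of this known integrable structure, although we derive them from scratch. Integration by parts for the weight in \eqref{ip} also underlies the Christoffel--Darboux identity of \cite{BLY21}. The idea of obtaining asymptotics from nonlinear identities and positivity goes back to Freud's work on exponential weights, see \cite{ANSV15} and the references there. What we add is a choice of unknowns for which this idea gives both regimes with the required precision.
\end{rem}

\begin{rem}[Exponential accuracy]
For $t<1/\sqrt d$, Lemma~\ref{Lem_blocks} and \eqref{inside} give, for some $\delta>0$,
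$$
\log Z_n=\log Z_n\big|_{t=0}+t^2n\Big(n+\frac{1+2c-d}2\Big)+O(e^{-\delta n}).
$$
\end{rem}

\subsection*{Strategy of the proofs}
Among polynomials of degree at most $k$, consider the one of least norm with $z^k$-coefficient $1$, and the one of least norm with constant coefficient $1$. Let $\kappa$ be the squared cosine of the angle between them. Together with one more unknown $v$, it satisfies a closed system of differential equations in $x$. For $x\le\theta k$, the system forces $\kappa$ to grow at least like $x^{\sigma k}$ for some $\sigma>0$. Since $\kappa\le1$, it must be exponentially small well inside this range, and this gives (ii). For $x\ge k/\theta$ and $c>0$, a quadratic inequality shows that $\kappa=1-k/x+O(1/x)$. What remains is a single damped equation, which gives (i). An exact relation between the charges $c-1$, $c$ and $c+1$ then extends (i) to all $c>-1$.

\section{Proofs of main results}

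We first reduce to $d=1$ in Lemma~\ref{Lem_blocks}. Lemmas~\ref{Lem_system} and~\ref{Lem_charge} contain identities and inequalities valid for every degree and every $x>0$. From them we deduce Theorem~\ref{Thm_Gin}, and then Theorem~\ref{Thm_main}.

Two standard facts on determinants will be used. By Andr\'eief's identity, $Z_n/n!$ is the Gram determinant of $1,z,\dots,z^{n-1}$ for the measure $|z|^{2c}e^{-nV}d^2z/\pi$. By Gram's formula, the squared distance from a vector $f_0$ to the span of independent vectors $f_1,\dots,f_k$ is the Gram determinant of $f_0,\dots,f_k$ divided by that of $f_1,\dots,f_k$. We also recall that $G(y+1)=\Gamma(y)G(y)$, $G(1)=1$, and that as $y\to+\infty$ \cite[Sections 5.11 and 5.17]{NIST},
\begin{align}
\log\Gamma(y+1)&=y\log y-y+\tfrac12\log(2\pi y)+O(y^{-1}),\label{Stirling}\\
\log G(y+1)&=\tfrac12y^2\log y-\tfrac34y^2+\tfrac12y\log(2\pi)-\tfrac1{12}\log y+\zeta'(-1)+O(y^{-1}).\label{Barnes}
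\end{align}

\begin{lem}\label{Lem_blocks}
For $0\le\ell<d$, let $N_\ell=\lceil(n-\ell)/d\rceil$ and $c_\ell=(\ell+1+c)/d-1>-1$. Then
\begin{equation}\label{blocks}
Z_n=A_n\prod_{\ell=0}^{d-1}D_{N_\ell}^{(c_\ell)}(nt^2),\qquad
A_n=\frac{n!\,e^{n^2t^2}}{d^n\,n^{n(n+2c+1)/(2d)}}.
\end{equation}
\end{lem}

\begin{proof}
The weight is invariant under rotation by $2\pi/d$, so $z^i$ and $z^j$ are orthogonal unless $i\equiv j \pmod d$. The Gram matrix thus splits into $d$ blocks, and the block of the residue $\ell$ has size $N_\ell$. For $i=\ell+dp$ and $j=\ell+dr$, the $d$-to-one substitution $w=-\sqrt n\,z^d$ gives
$$
\int_\C z^i\bar z^j|z|^{2c}e^{-nV(z)}\frac{d^2z}\pi
=\frac{(-1)^{p+r}e^{nt^2}}{d\,n^{(i+j+2c+2)/(2d)}}\int_\C w^p\bar w^r|w|^{2c_\ell}e^{-|w+\sqrt n\,t|^2}\frac{d^2w}\pi .
$$
Taking determinants proves \eqref{blocks}.
\end{proof}

We now work with the inner product \eqref{ip}. All polynomials and Laurent polynomials below have real coefficients, and on these the inner product is real and symmetric. Let $\cP_k$ be the space of such polynomials of degree at most $k$, with $\cP_{-1}=\{0\}$. We write $\partial$ for the derivative in $z$, and a prime for the derivative in $x=a^2$.

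The weight enters through two rules. First, if $f$ and $g$ do not depend on $x$, then
\begin{equation}\label{dx}
2a\,\ip fg'=-\ip{(z+a)f}g-\ip f{(z+a)g}.
\end{equation}
Second, integrating $\partial\big(f\bar g\,|z|^{2c}e^{-|z+a|^2}\big)$ over $\C$ gives
\begin{equation}\label{ibp}
\ip f{(z+a)g}=\ip{\partial f+cf/z}{g}.
\end{equation}
This is valid for polynomials $f,g$ with $f(0)=0$. If $c>0$, it is valid whenever $f$ and $zg$ are polynomials. Indeed, the boundary term on a small circle $|z|=r$ is $O(r^{2c+2})$ in the first case and $O(r^{2c})$ in the second.

Let $P_k$ be the monic orthogonal polynomial of degree $k$. Let $Q_k\in\cP_k$ be the polynomial orthogonal to $z\cP_{k-1}$ with $Q_k(0)=1$. Set
$$
h_k=\|P_k\|^2,\qquad \lambda_k=\|Q_k\|^2,\qquad q_k=P_k(0).
$$
These quantities are smooth functions of $a\ge0$, and $h_k=\Gamma(k+c+1)$ at $x=0$. Gram's formula and the definition of $Q_k$ give
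\begin{equation}\label{Gram}
h_k=\frac{D_{k+1}^{(c)}}{D_k^{(c)}},\qquad
\lambda_k=\frac{D_{k+1}^{(c)}}{D_k^{(c+1)}},\qquad
\ip f{Q_k}=f(0)\lambda_k\quad(f\in\cP_k).
\end{equation}
Our two unknowns are
\begin{equation}\label{unknowns}
\kappa_k=\frac{\ip{P_k}{Q_k}^2}{h_k\lambda_k}=\frac{q_k^2\lambda_k}{h_k},
\qquad
v_k=\frac{q_{k+1}}{a\,q_k}-1 .
\end{equation}
The index $k$ is omitted when no confusion can arise.

\begin{lem}\label{Lem_system}
Let $c>-1$ and $k\ge0$. For $x>0$ we have $q>0$, $0<\kappa\le1$, and
\begin{align}
x\kappa'&=\kappa\,\big(k-x(1-\kappa)(1+2v)\big),\label{ode kappa}\\
xv'&=c-(k+1)v+x(1-2\kappa)\,v(1+v),\label{ode v}
\end{align}
with $v\to c/(k+1)$ as $x\to0$. Moreover,
\begin{equation}\label{ode h}
\frac{h'}h=\kappa v,\qquad
x\big(\log D_{k+1}^{(c)}\big)'=cx-\int_0^x s\,\kappa(s)v(s)\big(1+v(s)\big)\,ds .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the derivative of $P_k$.} Let $k\ge1$ and $f\in\cP_{k-1}$. Applying \eqref{ibp} to the pairs $(zf,P_k)$ and $(zP_k,f)$, we get
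\begin{equation}\label{two}
\ip{zf}{(z+a)P_k}=0,\qquad \ip{zP_k}{(z+a)f}=\ip{(z\partial-k)P_k}f .
\end{equation}
Subtract the first equation from the second, and separately differentiate $\ip{P_k}f=0$ using \eqref{dx}. The results are
$$
\ip{(z\partial-k)P_k}f=a\ip{zP_k}f-a\ip{P_k}{zf},\qquad
2x\ip{P_k'}f=a\ip{zP_k}f+a\ip{P_k}{zf}.
$$
Here $\ip{P_k}{zf}=\rho_k\ip{P_{k-1}}f$ with $\rho_k=h_k/h_{k-1}$. Let $U_k$ be the orthogonal projection of $zP_k$ onto $\cP_{k-1}$. Since $(z\partial-k)P_k$ and $P_k'$ lie in $\cP_{k-1}$, we conclude that
\begin{equation}\label{dP}
2xP_k'-(z\partial-k)P_k=2a\rho_kP_{k-1},\qquad 2xP_k'+(z\partial-k)P_k=2aU_k .
\end{equation}
The second identity also holds, trivially, for $k=0$. At $z=0$ the first one reads
\begin{equation}\label{dq}
(a^kq_k)'=\rho_k\,a^{k-1}q_{k-1}.
\end{equation}
We have $q_0=1$, and $\rho_k=k+c$ at $x=0$. By induction, $q_k>0$ for $x>0$, and $a^kq_k\sim(c+1)\cdots(c+k)\,x^k/k!$ as $x\to0$. Hence $v$ is well defined and has the stated limit, and $\kappa>0$. The Cauchy--Schwarz inequality gives $\kappa\le1$.

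\smallskip
\emph{Step 2: a recurrence.} Let $k\ge0$. By \eqref{two}, the polynomial $(z+a)P_k-P_{k+1}\in\cP_k$ is orthogonal to $z\cP_{k-1}$, so it is a multiple of $Q$. Evaluating at $0$, we find
\begin{equation}\label{rec}
(z+a)P=P_{k+1}-avq\,Q .
\end{equation}
The coefficient of $z^k$ in $Q$ is $\ip QP/h=\kappa/q$. Thus $zP-P_{k+1}$ and $zQ-(\kappa/q)P_{k+1}$ lie in $\cP_k$, and \eqref{Gram} gives
\begin{equation}\label{zQ}
\ip{zP}Q=-q_{k+1}\lambda=-aq(1+v)\lambda,\qquad \ip{zQ}Q=-a\kappa(1+v)\lambda .
\end{equation}
By \eqref{ibp}, $\ip{zP}{(z+a)P}=(k+1+c)h$. Substituting \eqref{rec} and \eqref{zQ} into the left side yields
\begin{equation}\label{rho}
\rho_{k+1}=k+1+c-x\kappa v(1+v).
\end{equation}

\smallskip
\emph{Step 3: logarithmic derivatives.} Since $P'\perp P$ and $Q'\perp Q$, rule \eqref{dx} gives $ah'=-\ip{(z+a)P}P$ and $a\lambda'=-\ip{(z+a)Q}Q$. Projecting \eqref{rec} onto $\cP_{k-1}$ gives $U=-av(qQ-\kappa P)$. Therefore \eqref{rec}, \eqref{zQ} and the second identity of \eqref{dP} at $z=0$ show, respectively, that
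$$
\frac{h'}h=\kappa v,\qquad \frac{\lambda'}\lambda=\kappa(1+v)-1,\qquad \frac{2xq'}q=k-2xv(1-\kappa).
$$
As $\kappa=q^2\lambda/h$, these combine to give \eqref{ode kappa}. Next, \eqref{dq} with index $k+1$ says that $xq_{k+1}'/q_{k+1}=\rho_{k+1}/(1+v)-(k+1)/2$. The logarithmic derivative of $1+v=q_{k+1}/(aq)$ is thus given by
$$
\frac{xv'}{1+v}=\frac{\rho_{k+1}}{1+v}-(k+1)+xv(1-\kappa),
$$
and \eqref{rho} turns this into \eqref{ode v}.

Finally, let $b_k$ be the coefficient of $z^{k-1}$ in $P_k$, with $b_0=0$. Comparing coefficients of $z^k$ in \eqref{rec} gives $ab_{k+1}-ab_k=x+xh_k'/h_k$. Summing, we obtain $ab_N=Nx+x(\log D_N^{(c)})'$. On the other hand, the coefficient of $z^{N-1}$ in the first identity of \eqref{dP}, with index $N$, gives $(ab_N)'=\rho_N$. Hence $x(\log D_N^{(c)})'=\int_0^x(\rho_N-N)\,ds$. Taking $N=k+1$ and using \eqref{rho} completes the proof of \eqref{ode h}.
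\end{proof}

For a positive charge the function $1/z$ has finite norm, and this provides further information. Put
$$
m=m_k^{(c)}=xh'/h=x\kappa v .
$$

\begin{lem}\label{Lem_charge}
Let $c>0$, $k\ge0$ and $x>0$. Then
\begin{equation}\label{shift}
c^2\,D_{k+1}^{(c-1)}D_k^{(c+1)}=(c-m)\,D_k^{(c)}D_{k+1}^{(c)} .
\end{equation}
Furthermore,
\begin{equation}\label{bounds}
0<m<c,\qquad 0\le\kappa\,(x\kappa-x+k)\le2c+1 .
\end{equation}
\end{lem}

\begin{proof}
Let $R$ be the component of $1/z$ orthogonal to $\cP_{k-1}$. By Gram's formula, $\|R\|^2=D_{k+1}^{(c-1)}/D_k^{(c)}$. Modulo $\cP_{k-1}$ we have $\partial Q+cQ/z\equiv cR$ and $Q\equiv(\kappa/q)P$. Also, $zR\in\cP_k$ takes the value $1$ at the origin. Hence \eqref{ibp} for the pair $(Q,R)$ gives
$$
c\|R\|^2=\ip Q{(z+a)R}=\lambda+\frac{a\kappa}q\ip P{1/z}.
$$
For the pair $(1,P)$, together with \eqref{rec}, it gives $c\ip{1/z}P=-avq\lambda$. Thus $c^2\|R\|^2=(c-m)\lambda$, which is \eqref{shift}. In particular $m<c$. Moreover, $v$ is positive near $x=0$, and by \eqref{ode v} we would have $xv'=c>0$ at its first zero. So $v$ has no zero, and $m>0$.

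For $k=0$ we have $\kappa=1$, and the second part of \eqref{bounds} is trivial. Let $k\ge1$. Parseval's identity for $Q_k$ reads $1/\lambda_k=\sum_{j\le k}q_j^2/h_j$. With \eqref{Gram}, this shows that
$$
1-\kappa=\frac{\lambda_k}{\lambda_{k-1}}=\frac{h_k^{(c)}}{h_{k-1}^{(c+1)}},
\qquad\text{and so}\qquad
x\kappa'=(1-\kappa)\big(m_{k-1}^{(c+1)}-m\big),
$$
where the superscripts indicate the charge. But \eqref{ode kappa} says that $x\kappa'=\kappa(x\kappa-x+k)-2(1-\kappa)m$. Therefore
$$
\kappa\,(x\kappa-x+k)=(1-\kappa)\big(m+m_{k-1}^{(c+1)}\big).
$$
The right side lies in $[0,2c+1]$ by the first part of \eqref{bounds}, applied to the charges $c$ and $c+1$.
\end{proof}

We can now let the degree tend to infinity.

\begin{proof}[Proof of Theorem~\ref{Thm_Gin}]
(i) Suppose first that $c>0$. The following estimates hold as $x\to\infty$, uniformly in $0\le k\le\theta x$. The lower bound for $\kappa(x\kappa-x+k)$ in \eqref{bounds} gives $\kappa\ge1-k/x\ge1-\theta$. The upper bound then gives
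\begin{equation}\label{kappa out}
x\kappa=x-k+O(1).
\end{equation}
By \eqref{ode kappa} and \eqref{ode v}, the function $m=x\kappa v$ satisfies $m'=\kappa(c-m)-m^2/(x\kappa)$. We write this as
$$
(c-m)'+\mu\,(c-m)=\frac{c^2}{x\kappa},\qquad \mu=\kappa+\frac{c+m}{x\kappa}.
$$
By \eqref{bounds} and \eqref{kappa out}, we have $\mu\ge1-\theta$ and $x\mu=x-k+O(1)$. Consequently
$$
E=c-m-\frac{c^2x}{(x-k)^2}\qquad\text{satisfies}\qquad E=O(1),\quad E'+\mu E=O(x^{-2}).
$$
Since $\theta\in(0,1)$ was arbitrary, these estimates hold, with $\sqrt\theta$ in place of $\theta$, on the whole interval $[\sqrt\theta\,x,x]$. Solving the linear equation for $E$ on that interval gives
$$
|E(x)|\le e^{-(1-\sqrt\theta)^2x}\,|E(\sqrt\theta\,x)|+O(x^{-2})=O(x^{-2}).
$$
In other words,
\begin{equation}\label{m out}
c-m_k=\frac{c^2x}{(x-k)^2}+O(x^{-2}).
\end{equation}

The determinant in \eqref{ip} is unchanged if each $z^j$ is replaced by $(z+a)^j$. For fixed $N$, dominated convergence therefore shows that
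$$
x^{-cN}D_N^{(c)}(x)=\det\Big(\int_\C w^i\bar w^j\,\Big|1-\frac wa\Big|^{2c}e^{-|w|^2}\frac{d^2w}\pi\Big)_{i,j=0}^{N-1}\longrightarrow\prod_{j<N}j!
$$
as $x\to\infty$. Hence $h_k/x^c\to k!$ for each $k$. Since $(\log(h_k/x^c))'=-(c-m_k)/x$, it follows from \eqref{m out} that
$$
\log\frac{h_k}{k!\,x^c}=\int_x^\infty\frac{c-m_k(s)}s\,ds=\frac{c^2}{x-k}+O(x^{-2}).
$$
Now sum over $k<N\le\theta x$ and use $\sum_{k<N}(x-k)^{-1}=-\log(1-N/x)+O(1/x)$. This proves \eqref{outside} for $c>0$.

It remains to pass from a charge $c>0$ to the charge $c-1$. Put $y=1-N/x$, so that $1-(N-1)/x=y\,(1+O(1/x))$. By \eqref{shift} with $k=N-1$, together with \eqref{m out} and the case just proved,
\begin{align*}
D_N^{(c-1)}=\frac{c-m_{N-1}^{(c)}}{c^2}\cdot\frac{D_{N-1}^{(c)}}{D_{N-1}^{(c+1)}}\cdot D_N^{(c)}
&=\frac1{xy^2}\cdot\frac{y^{2c+1}}{x^{N-1}}\cdot G(N+1)\,x^{cN}y^{-c^2}\,\big(1+O(1/x)\big)\\
&=G(N+1)\,x^{(c-1)N}y^{-(c-1)^2}\,\big(1+O(1/x)\big).
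\end{align*}
Thus \eqref{outside} holds for every charge greater than $-1$.

\smallskip
(ii) Let $c>-1$. Choose $\theta_1\in(\theta,1)$ and $\eta>0$ such that $\sigma=1-\theta_1(1+2\eta)>0$. Let $k=N-1$ be so large that $|c|<\sigma\eta k$. We claim that $|v|<\eta$ on $(0,\theta_1k]$. This is true near $x=0$. At a first point of the interval where $|v|=\eta$, equation \eqref{ode v} and the bound $|1-2\kappa|\le1$ would give
$$
x|v|'\le|c|-k\eta+\theta_1k\eta(1+\eta)\le|c|-\sigma\eta k<0,
$$
which is impossible. This proves the claim.

Equation \eqref{ode kappa} now shows that $x\kappa'/\kappa\ge\sigma k$ on $(0,\theta_1k]$. As $\kappa(\theta_1k)\le1$, we obtain
$$
\kappa(x)\le\Big(\frac x{\theta_1k}\Big)^{\sigma k},\qquad 0<x\le\theta_1k .
$$
For $x\le\theta N$, the right side is $O(e^{-2\delta N})$ with some $\delta>0$. By \eqref{ode h}, we then have $(\log D_N^{(c)})'=c+O(Ne^{-2\delta N})$ on $(0,\theta N]$. Integrating from $x=0$, where $D_N^{(c)}=\prod_{j<N}\Gamma(j+c+1)=G(N+c+1)/G(c+1)$, gives \eqref{inside}.
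\end{proof}

It remains to add up the contributions of the $d$ blocks.

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Put $\nu=n/d$, $\xi=\{n/d\}$ and $\tau=dt^2$. The charges in Lemma~\ref{Lem_blocks} are the numbers $(c-j)/d$ with $0\le j<d$, so
$$
s_1:=\sum_\ell c_\ell=\frac{1+2c-d}2,\qquad
s_2:=\sum_\ell c_\ell^2=\frac{(d-1)(2d-1)}{6d}-\frac{c(d-c-1)}d .
$$
Write $N_\ell=\nu+e_\ell$. Exactly $d\xi$ of the $e_\ell$ equal $1-\xi$, and the others equal $-\xi$. The integers $\ell+dN_\ell$ run through $n,\dots,n+d-1$, which means that
\begin{equation}\label{perm}
(e_\ell+c_\ell)_{\ell}\ \text{ is a permutation of }\ (c_\ell)_\ell .
\end{equation}
In particular $\sum_\ell(e_\ell+c_\ell)^2=\sum_\ell c_\ell^2$. Hence
\begin{equation}\label{sums}
\sum_\ell e_\ell=0,\qquad \sum_\ell c_\ell e_\ell=-\frac12\sum_\ell e_\ell^2=\frac d2\,\xi(\xi-1).
\end{equation}
By \eqref{Barnes} and Taylor's formula, for bounded $b$,
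\begin{equation}\label{G shift}
\log G(\nu+b+1)=\log G(\nu+1)+b\Big(\nu\log\nu-\nu+\frac{\log(2\pi)}2\Big)+\frac{b^2}2\log\nu+O(n^{-1}).
\end{equation}
The part common to both regimes is $\Lambda_n=\log A_n+d\log G(\nu+1)+s_1\nu\log\nu$. By \eqref{Stirling} and \eqref{Barnes},
\begin{equation}\label{Lambda}
\begin{split}
\Lambda_n&=C_1n^2+\frac12n\log n+\Big(\frac{\log(2\pi)}2-1-\frac{1+2c+d}{2d}\log d\Big)n\\
&\quad+\frac{6-d}{12}\log n+d\,\zeta'(-1)+\frac{\log(2\pi)}2+\frac d{12}\log d+O(n^{-1}).
\end{split}
\end{equation}
In \eqref{blocks} we have $x=nt^2=\tau\nu$, so $x/N_\ell=\tau+O(1/n)$. As $\tau\ne1$, Theorem~\ref{Thm_Gin} applies to every block.

If $\tau>1$, we use \eqref{outside}, and then \eqref{G shift} with $b=e_\ell$. By \eqref{sums}, the terms $\frac12\sum e_\ell^2\log\nu$ and $\sum c_\ell e_\ell\log\nu$ cancel, and we are left with
$$
\log Z_n=\Lambda_n+\Big(s_1\nu+\frac d2\,\xi(\xi-1)\Big)\log\tau-s_2\log\Big(1-\frac1\tau\Big)+O(n^{-1}).
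$$

If $\tau<1$, we use \eqref{inside}. By \eqref{perm}, $\prod_\ell G(N_\ell+c_\ell+1)=\prod_\ell G(\nu+c_\ell+1)$, which explains the absence of oscillations in this regime. Then \eqref{G shift} with $b=c_\ell$ gives
$$
\log Z_n=\Lambda_n+s_1\Big((\tau-1)\nu+\frac{\log(2\pi)}2\Big)+\frac{s_2}2\log\nu-\sum_\ell\log G(c_\ell+1)+O(n^{-1}).
$$

Inserting \eqref{Lambda} and the values of $\nu$, $\tau$, $s_1$ and $s_2$ into the last two formulas gives the stated coefficients. For $C_4$ in the second regime, note that $\frac{6-d}{12}+\frac{(d-1)(2d-1)}{12d}=\frac5{12}+\frac{(d-1)^2}{12d}$.
\end{proof}

\end{document}
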